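\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Optimal Bogomolov-Sommese type vanishing]{Optimal Bogomolov-Sommese type vanishing for globally $F$-regular threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
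\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem*{notation}{Notation}
\newtheorem*{cl}{Claim}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that on a smooth projective globally $F$-regular threefold of characteristic $p>3$, every invertible subsheaf of a positive tensor power of the cotangent bundle has Iitaka dimension $-\infty$. We also show that this fails for $p=2$, by constructing a smooth projective globally $F$-regular threefold with a nowhere vanishing $2$-form.
\end{abstract}

\maketitle

\section{Introduction}

A line bundle which embeds into a sheaf of differential forms cannot be too positive. Over the complex numbers, this principle takes the following form.

\begin{thm}[\textup{Bogomolov-Sommese vanishing, \cite{Bog78}; see \cite{Gra15} for log canonical pairs}]\label{BS}
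Let $X$ be a smooth complex projective variety and $\sO_X(A)\subset\Omega^i_X$ an invertible subsheaf. Then the Iitaka dimension $\kappa(X,A)$ is at most $i$.
\end{thm}

Theorem \ref{BS} is false in characteristic $p>0$, but versions of it hold under Frobenius splitting hypotheses. Kawakami \cite[Theorem 1.3]{Kaw21} used the minimal model program to bound invertible subsheaves $\sO_X(A)\subset\Omega_X$ on a smooth projective globally $F$-regular threefold. His bounds are $\kappa(X,A)\leq1$ for $p>3$ and $\kappa(X,A)\leq 0$ for $p>7$. In \cite[Theorem E]{Kaw26}, he excluded ample subsheaves of the sheaves of reflexive $1$-forms and $(n-1)$-forms on projective globally $F$-regular varieties of any dimension $n\geq2$.

The strongest general result we know is due to Jovinelly-Lehmann-Riedl \cite{JLR26}: on a projective $F$-split variety, every quotient of the tangent sheaf has pseudo-effective first Chern class. Their work gives $\kappa(X,A)\leq0$ for all invertible subsheaves of $\Omega_X^{\otimes m}$, in every dimension and characteristic. Combined with the vanishing of global $1$-forms due to Krah-Vial \cite{KV23}, it gives $\kappa(X,A)=-\infty$ when $m=1$ and $X$ is smooth and globally $F$-regular (see Proposition \ref{reduction}). On the other hand, it is pointed out in \cite{JLR26} that globally $F$-regular varieties, such as some of the singular covers of projective space in \cite{Kol95}, can carry nonzero pluridifferential forms on their smooth loci. This leaves the gap between $0$ and $-\infty$ in the smooth case.

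\begin{ques}\label{Q}
Let $X$ be a smooth projective globally $F$-regular variety. Does every invertible subsheaf of $\Omega_X^{\otimes m}$, $m\geq1$, have Iitaka dimension $-\infty$?
\end{ques}

Since $\Omega_X^i$ embeds into $\Omega_X^{\otimes i}$, the question includes forms of all positive degrees. The answer is affirmative for separably rationally connected varieties, and hence for surfaces (cf.\ \cite[Section 3]{Kaw21}). We answer Question \ref{Q} for threefolds in every characteristic other than three.

\begin{thm}[Theorem \ref{main}]\label{mainintro}
Let $X$ be a smooth projective globally $F$-regular threefold over a perfect field of characteristic $p>3$, and let $m\geq1$. Then every nonzero coherent subsheaf of $\Omega_X^{\otimes m}$ has negative degree with respect to every ample divisor. In particular, $H^0(X,\Omega_X^{\otimes m})=0$, and
\[
\kappa(X,A)=-\infty
\]
for every invertible subsheaf $\sO_X(A)$ of $\Omega_X^{\otimes m}$ or of $\Omega^m_X$.
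\end{thm}

\begin{thm}[Theorem \ref{example}]\label{exintro}
Over an algebraically closed field of characteristic two, there exists a smooth projective globally $F$-regular threefold with a nowhere vanishing $2$-form. In particular, this threefold is not separably rationally connected.
\end{thm}

We do not settle the case $p=3$. There we only show that a counterexample would carry a $2$-form with at least eight isolated zeros (Remark \ref{p=3}).

By the results of \cite{JLR26} and \cite{KV23}, Theorem \ref{mainintro} reduces to the vanishing of $H^0(X,\Omega_X^2)$, which is the new point. Two-forms on threefolds of Fano type in large characteristic are studied through the minimal model program in \cite{Jia26}. We use instead the following structure theorem, which holds in every dimension and characteristic.

\begin{thm}[Theorem \ref{key}]\label{keyintro}
Let $X$ be a smooth projective globally $F$-regular variety of dimension $n\geq2$ over an algebraically closed field of characteristic $p>0$. If $H^0(X,\Omega_X^{n-1})\neq0$, then there is a nontrivial action of the group scheme $\bmu_p$ on $X$ which fixes a smooth anti-canonical divisor $D$ pointwise and preserves a volume form on $X\setminus D$.
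\end{thm}

When $n=3$, the surface $D$ satisfies $c_2(D)=24$. The degeneration of the Hodge to de Rham spectral sequence forces $\bmu_p$ to act trivially on the Hodge cohomology of $X$. Comparing this with the Lefschetz fixed point formula, we find that $p$ divides $24$. This is the source of the assumption $p>3$.

\begin{notation}
Unless stated otherwise, $k$ is an algebraically closed field of characteristic $p>0$, and varieties are integral and defined over $k$. We write $F$ for the absolute Frobenius morphism. For a vector field $\delta$, we write $\iota_\delta$ for the contraction and $\Lie_\delta=d\iota_\delta+\iota_\delta d$ for the Lie derivative. We regard $\Omega_X^i$ as a subsheaf of $\Omega_X^{\otimes i}$ by antisymmetrization, which is injective on a smooth variety in every characteristic.
\end{notation}

\section{Preliminaries}

\subsection{$F$-split and globally $F$-regular varieties}

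\begin{defn}[\textup{cf.\ \cite{Smi00}, \cite{SS10}}]
A normal variety $X$ is \emph{$F$-split} if $\sO_X\to F_*\sO_X$ has an $\sO_X$-linear retraction. It is \emph{globally $F$-regular} if, for each effective divisor $E$, the map $\sO_X\to F^e_*\sO_X(E)$ has an $\sO_X$-linear retraction for some $e\geq1$.
\end{defn}

\begin{rem}\label{facts}
We use the following standard facts.
\begin{enumerate}
\item Let $X$ be smooth, projective and globally $F$-regular. Then $H^j(X,M)=0$ for every $j>0$ and every nef invertible sheaf $M$ \cite[Corollary 4.3]{Smi00}, and $-K_X$ is big \cite[Corollary 4.5]{SS10}.
\item Projective toric varieties are globally $F$-regular \cite[Proposition 6.4]{Smi00}.
\item Let $q\colon Y\to X$ be a finite surjective morphism of schemes between smooth varieties. If $Y$ is globally $F$-regular and $\sO_X\to q_*\sO_Y$ splits, then $X$ is globally $F$-regular. Indeed, the map $\sO_X\to q_*F^e_*\sO_Y(q^*E)$ splits for some $e$, and it factors through $F^e_*\sO_X(E)$.
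\item If $X$ is globally $F$-regular over a perfect field $k_0$ with algebraic closure $k$, then so is each connected component of $X_k$. Indeed, Frobenius commutes with this base change, and every effective divisor on $X_k$ is bounded above by the pull-back of one on $X$.
\end{enumerate}
\end{rem}

Part (3) of the next lemma is a special case of a result of \cite{KV23}. We include a short proof.

\begin{lem}\label{basic}
Let $X$ be a smooth projective globally $F$-regular variety of dimension $n\geq2$. Then the following hold.
\begin{enumerate}
\item[\textup{(1)}] $\chi(\sO_X)=1$ and $H^0(X,\omega_X)=H^1(X,\omega_X)=0$.
\item[\textup{(2)}] Every numerically trivial invertible sheaf on $X$ is trivial.
\item[\textup{(3)}] $H^0(X,\Omega_X)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) follows from Remark \ref{facts} (1) and Serre duality. If $M\equiv0$, then $h^0(M)=\chi(M)=\chi(\sO_X)=1$, and so $M\cong\sO_X$. This proves (2).

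Let $B^1\subset Z^1\subset F_*\Omega_X$ be the sheaves of exact and of closed $1$-forms. The sequence $0\to\sO_X\to F_*\sO_X\to B^1\to0$ shows that $H^j(X,B^1)=0$ for all $j$. Hence the Cartier operator $C\colon H^0(X,Z^1)\to H^0(X,\Omega_X)$ is bijective. By comparing dimensions, all global $1$-forms are closed, and $C$ is a bijective $p^{-1}$-linear endomorphism of $H^0(X,\Omega_X)$. This space is therefore spanned by forms fixed by $C$. Such a form is $df/f$ for some $f\in k(X)^\times$. Since it has no poles, $\operatorname{div}(f)=pE$ for a divisor $E$. By (2), $E$ is principal. Thus $f$ is a $p$-th power and $df/f=0$.
\end{proof}

\subsection{Slopes of the cotangent bundle}
Let $X$ be a smooth projective variety of dimension $n$ and $H$ an ample divisor. The \emph{degree} of a nonzero torsion-free sheaf $\sE$ is $c_1(\sE)\cdot H^{n-1}$, and its \emph{slope} is the degree divided by $\rank\sE$. We write $\mu_{\max,H}(\sE)$ for the largest slope of a nonzero subsheaf. A sheaf is \emph{strongly semistable} if it and all its iterated Frobenius pull-backs are slope semistable.

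\begin{thm}[\textup{\cite[Corollary 3.4 and Theorem 3.6]{JLR26}}]\label{JLR}
Let $X$ be a smooth projective $F$-split variety and $H$ an ample divisor.
\begin{enumerate}
\item[\textup{(1)}] Every $H$-semistable torsion-free sheaf on $X$ is strongly semistable.
\item[\textup{(2)}] Every torsion-free quotient of $T_X$ has pseudo-effective first Chern class.
\end{enumerate}
\end{thm}

\begin{cor}\label{slope}
In the situation of Theorem \ref{JLR}, we have
\[
\mu_{\max,H}(\Omega_X^{\otimes m})\leq m\,\mu_{\max,H}(\Omega_X)\leq0\qquad\text{for all } m\geq1.
\]
\end{cor}

\begin{proof}
If $W\subset\Omega_X$ is saturated, then $T_X\to W^*$ is surjective in codimension one, so $-c_1(W)$ is pseudo-effective. This gives the second inequality. The Harder-Narasimhan factors of $\Omega_X$ are strongly semistable, so their tensor products modulo torsion are semistable (\cite[Theorem 3.23]{RR84}, \cite[Theorem 6.1]{Lan04}). Outside a closed subset of codimension at least two, $\Omega_X^{\otimes m}$ is filtered by these tensor products. This gives the first inequality.
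\end{proof}

\subsection{Actions of $\bmu_p$ and the Lefschetz formula}
Let $X$ be a smooth projective variety. An action of $\bmu_p$ on $X$ is the same as a vector field $\delta$ with $\delta^p=\delta$ (see \cite[Proposition 2.5]{Mat18}). A representation $V$ of $\bmu_p$ is the direct sum of its weight spaces $V_a$, $a\in\FF_p$. On differential forms, the part of weight $a$ is the $a$-eigenspace of $\Lie_\delta$. The fixed scheme is the zero scheme of $\delta$. Since $\bmu_p$ is diagonalizable, the fixed scheme is smooth, and the conormal bundle $N_Z^*$ of each of its components $Z$ has only nonzero weights.

We fix a primitive $p$-th root of unity $\zeta\in\C$. For an equivariant vector bundle $\sE$ on $X$ and an equivariant vector bundle $V=\bigoplus_a V_a$ on a fixed component $Z$, we put
\[
\chi_\zeta(X,\sE)=\sum_{j,a}(-1)^j\zeta^a\dim_k H^j(X,\sE)_a,\qquad
\ch_\zeta(V)=\sum_a\zeta^a\ch(V_a).
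\]
Here $\ch_\zeta(V)$ lies in the Chow ring of $Z$ with complex coefficients. Both expressions extend additively to virtual bundles. We write $\lambda_{-1}V=\sum_i(-1)^i\bigwedge^iV$.

The next statement is Thomason's fixed point formula for the diagonalizable group scheme $\bmu_p$, followed by the Riemann-Roch theorem on the fixed scheme. Thomason's theorem does not require the group scheme to be smooth.

\begin{thm}[\textup{\cite[Th\'eor\`eme 3.5]{Tho92}}]\label{Lefschetz}
With the above notation,
\[
\chi_\zeta(X,\sE)=\sum_Z\int_Z\frac{\ch_\zeta(\sE|_Z)}{\ch_\zeta(\lambda_{-1}N_Z^*)}\,\td(Z),
\]
where $Z$ runs over the connected components of the fixed scheme.
\end{thm}

\begin{lem}\label{rigid}
Let $X$ be a smooth projective $F$-split variety with $\dim X\leq p$. Then every action of $\bmu_p$ on $X$ induces the trivial action on $H^j(X,\Omega^i_X)$ for all $i,j$.
\end{lem}

\begin{proof}
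The de Rham complex is the direct sum of its weight subcomplexes $(\Omega_X^\bullet)_a$, as a complex of sheaves of $k$-vector spaces. The Hodge to de Rham spectral sequence is accordingly the direct sum of the spectral sequences
\[
E_1^{i,j}=H^j(X,\Omega^i_X)_a\Longrightarrow\mathbb{H}^{i+j}(X,(\Omega_X^\bullet)_a).
\]
They degenerate at $E_1$, because $X$ lifts to $W_2(k)$ \cite[Section 9]{Jos07} and $\dim X\leq p$ \cite[Corollaires 2.3 and 2.4]{DI87}.

Let $\delta$ be the vector field of the action and let $a\neq0$. The operator $\iota_\delta$ commutes with $\Lie_\delta$, and $d\iota_\delta+\iota_\delta d=a$ on $(\Omega_X^\bullet)_a$. Hence this complex is contractible. Its hypercohomology vanishes, and therefore so do the $E_1$-terms.
\end{proof}

\section{Differential forms on globally $F$-regular varieties}

In this section, the dimension and the characteristic are arbitrary. We first record what \cite{JLR26} and \cite{KV23} give for Question \ref{Q}; compare \cite[Theorem 1.3]{JLR26}.

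\begin{prop}\label{reduction}
Let $X$ be a smooth projective globally $F$-regular variety of dimension $n\geq2$, let $H$ be an ample divisor, and let $m\geq1$.
\begin{enumerate}
\item[\textup{(1)}] If $\sO_X(A)\subset\Omega_X^{\otimes m}$ is an invertible subsheaf, then $A\cdot H^{n-1}<0$ or $A\sim0$. The second case does not occur for $m=1$.
\item[\textup{(2)}] If $H^0(X,\Omega^i_X)=0$ for $2\leq i\leq n-1$, then $\mu_{\max,H}(\Omega_X^{\otimes m})<0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Corollary \ref{slope}, we have $A\cdot(H+tA)^{n-1}\leq0$ for all $t\in\Q$ close to $0$. Suppose that $A\cdot H^{n-1}=0$. Then this polynomial in $t$ has a local maximum at $0$, so $A^2\cdot H^{n-2}=0$. The Hodge index theorem \cite[Theorem 9.6.3]{Kle05} gives $A\equiv0$. Now (1) follows from Lemma \ref{basic} (2) and (3).

For (2), it suffices by Corollary \ref{slope} to exclude a subsheaf $W\subset\Omega_X$ of rank $r>0$ and degree zero. For such $W$, the invertible sheaf $(\bigwedge^rW)^{**}\subset\Omega^r_X\subset\Omega_X^{\otimes r}$ is trivial by (1). Hence $H^0(X,\Omega_X^r)\neq0$. This contradicts Lemma \ref{basic} if $r=1$ or $r=n$, and the assumption otherwise.
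\end{proof}

Next, we turn an $(n-1)$-form into a group action. As in Wahl's characterization of projective space \cite{Wah83}, we lift a twisted vector field to a derivation of negative degree of a graded algebra. A Frobenius splitting then provides an element whose derivative is $1$. A different use of splittings on $(n-1)$-forms can be found in \cite[Section 3]{Kaw26}.

\begin{thm}\label{key}
Let $X$ be a smooth projective globally $F$-regular variety of dimension $n\geq2$, and let $0\neq\eta\in H^0(X,\Omega_X^{n-1})$. Then there exist a nonzero section $w\in H^0(X,\omega_X^{-1})$ and a vector field $\delta$ on $X$ such that $\delta^p=\delta$ and $\iota_\delta(w^{-1})=\eta$. The associated action of $\bmu_p$ has the following properties.
\begin{enumerate}
\item[\textup{(1)}] The divisor $D=\operatorname{div}(w)$ is smooth and is a union of connected components of the fixed scheme. Its conormal bundle has weight $1$.
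\item[\textup{(2)}] The volume form $w^{-1}$ on $X\setminus D$ is invariant.
\end{enumerate}
\end{thm}

\begin{proof}
Put $L=\omega_X^{-1}$. Under the isomorphism $\Omega_X^{n-1}\cong T_X\otimes L^{-1}$, the form $\eta$ corresponds to the map $\xi\colon L\to T_X$ such that
\begin{equation}\label{xi}
\iota_{\xi(e)}(e^{-1})=\eta
\end{equation}
for every nonzero rational section $e$ of $L$. We have $d\eta=0$ because $H^0(X,\omega_X)=0$.

Let $\sA=\bigoplus_{j\in\Z}L^j$, and let $\sD_m$ be the sheaf of $k$-derivations of $\sA$ which are homogeneous of degree $m$. Locally $\sA$ is a Laurent polynomial ring over $\sO_X$, so restriction to degree zero gives an exact sequence
\[
0\to L^m\to\sD_m\to T_X\otimes L^m\to0.
\]
Since $H^1(X,L^{-1})=0$, the section $\xi$ lifts to a derivation $\partial\in H^0(X,\sD_{-1})$. Thus $\xi(e)$ is the restriction of $e\partial$ to degree zero.

As $L$ is big, we have $H^0(X,L^{-p})=0$. We also have $H^0(X,T_X\otimes L^{-p})=0$. Otherwise, the quotient of $T_X$ by the saturation of $L^p$ would have degree at most $(1-p)\deg L<0$, contrary to Theorem \ref{JLR} (2). Hence $H^0(X,\sD_{-p})=0$, and in particular
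\[
\partial^p=0.
\]

Let $\varphi\colon F_*\sO_X\to\sO_X$ be a Frobenius splitting, and let $s\in H^0(X,L^{p-1})$ correspond to $\varphi$ under the duality isomorphism $\Hom(F_*\sO_X,\sO_X)\cong H^0(X,\omega_X^{1-p})$.

\begin{cl}
The constant $\partial^{p-1}s\in H^0(X,\sO_X)=k$ is nonzero.
\end{cl}

\begin{proof}[Proof of the Claim]
We work over $K=k(X)$, where all nonzero homogeneous elements of $\sA$ are invertible. Choose $a\in K$ with $\partial a\neq0$, and let $l$ be the largest integer with $\partial^la\neq0$. Then $1\leq l\leq p-1$. The kernel of $\partial$ contains the element $\partial^la$ of degree $-l$, as well as the $p$-th power of any element of degree one. Since $l$ is prime to $p$, there is a nonzero rational section $e$ of $L$ with $\partial e=0$.

Put $\theta=\xi(e)$. Then $\theta^j=e^j\partial^j$ on $K$ for all $j\geq 0$. Hence $\theta^p=0$, and $t=\theta^{l-1}a/\theta^la$ satisfies $\theta t=1$. It follows that
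\[
K=\bigoplus_{i=0}^{p-1}K_0t^i,\qquad\text{where } K_0=\Ker\theta\supset K^p.
\]
Choose a $p$-basis $z_1,\dots,z_{n-1}$ of $K_0$ over $K^p$, so that $t,z_1,\dots,z_{n-1}$ is a $p$-basis of $K$. Write $dz=dz_1\wedge\dots\wedge dz_{n-1}$ and $e^{-1}=u\,dt\wedge dz$ with $u\in K^\times$. By \eqref{xi}, we have $\eta=u\,dz$. The equation $d\eta=0$ now says that $u\in K_0$.

Write $s=\sigma e^{p-1}$ with $\sigma\in K$. Then
\[
\partial^{p-1}s=\theta^{p-1}\sigma,\qquad s=\sigma u^{1-p}(dt\wedge dz)^{1-p}.
\]
By the local description of the duality isomorphism \cite[Section 1.3]{BK05}, $\varphi(1)^p$ is the coefficient of $(tz_1\cdots z_{n-1})^{p-1}$ when $\sigma u^{1-p}$ is expanded in the monomial basis of $K$ over $K^p$. If $\theta^{p-1}\sigma=0$, then $\sigma$ lies in $\bigoplus_{i\leq p-2}K_0t^i$, and so does $\sigma u^{1-p}$. The coefficient is then zero, contrary to $\varphi(1)=1$.
\end{proof}

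By the claim, we can define
\[
w=\frac{\partial^{p-2}s}{\partial^{p-1}s}\in H^0(X,L),\qquad\delta=\xi(w).
\]
Then $\partial w=1$, and $\iota_\delta(w^{-1})=\eta$ by \eqref{xi}. Hochschild's formula (see \cite[Lemma 2.6]{Mat18}) gives
\[
(w\partial)^p=w^p\partial^p+\bigl((w\partial)^{p-1}w\bigr)\partial=w\partial.
\]
Restricting to degree zero, we obtain $\delta^p=\delta$.

To prove (1), let $e$ now be a local generator of $L$ and write $w=ge$. Then $\delta=g\,\xi(e)$, and
\[
1=\partial(ge)=\xi(e)(g)+g\,\partial e,
\]
where $\partial e$ is a regular function. Thus $\xi(e)(g)\equiv1\pmod g$, and neither $dg$ nor $\xi(e)$ vanishes at a point of $D$. So $D$ is smooth, and it agrees with the zero scheme of $\delta$ in a neighborhood of $D$. Moreover $\delta(g)\equiv g\pmod{g^2}$, which says that the conormal bundle has weight $1$.

Finally, $\Lie_\delta(w^{-1})=d\iota_\delta(w^{-1})=d\eta=0$. This proves (2).
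\end{proof}

\section{Optimal vanishing for globally $F$-regular threefolds}

In this section, we apply the Lefschetz formula to the action of Theorem \ref{key}. The method is modeled on the classical use of fixed point formulas to constrain the weights of holomorphic actions (\cite{AB68}, \cite{Kos70}).

\begin{prop}\label{relation}
Let $X$ be a smooth projective globally $F$-regular threefold with a nonzero global $2$-form, and suppose that $p\geq3$. Let $S$ be the set of isolated fixed points of the action of Theorem \ref{key}. For $P\in S$, let $a_{P,1},a_{P,2},a_{P,3}\in\FF_p^\times$ be the weights of the cotangent space at $P$. Then $a_{P,1}+a_{P,2}+a_{P,3}=0$ for each $P$, and
\begin{equation}\label{rel}
\frac{24}{1-\zeta}+\sum_{P\in S}\sum_{i=1}^3\frac{1}{1-\zeta^{a_{P,i}}}\in\Z.
\end{equation}
\end{prop}

\begin{proof}
By Theorem \ref{key} (2), $\omega_X$ is equivariantly trivial on $X\setminus D$. Hence the weights at every fixed point outside $D$ add up to zero. In particular, the fixed components outside $D$ are curves and points.

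We apply Theorem \ref{Lefschetz} to the virtual bundle
\[
\sE=\sO_X^{\oplus3}-\Omega_X.
\]
By Lemma \ref{rigid}, the left-hand side is the integer $3\chi(\sO_X)-\chi(\Omega_X)$. We compute the terms on the right-hand side.

\begin{itemize}
\item \emph{The divisor $D$.}
We have $K_D\sim0$ and $\chi(\sO_D)=\chi(\sO_X)-\chi(\omega_X)=2$. By Noether's formula, $c_2(D)$ has degree $24$. Since $\ch(\Omega_D)=2-c_2(D)$, we have
\[
\ch_\zeta(\sE|_D)=c_2(D)+\bigl(1-\zeta\ch(N_D^*)\bigr),\qquad
\ch_\zeta(\lambda_{-1}N_D^*)=1-\zeta\ch(N_D^*).
\]
So $D$ contributes $24/(1-\zeta)+2$.

\item \emph{A fixed curve $C$.}
The conormal weights are $a$ and $-a$ for some $a\neq0$. They are distinct since $p$ is odd, so $N_C^*=N_1\oplus N_2$ with $N_1,N_2$ equivariant line bundles. Put $y_0=1-\ch(\Omega_C)$ and $y_i=1-\ch_\zeta(N_i)$ for $i=1,2$. The triviality of $\omega_X|_C$ gives $(1-y_0)(1-y_1)(1-y_2)=1$. As $y_0^2=0$, this means $(1-y_1)(1-y_2)=1+y_0$. Therefore
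\[
\ch_\zeta(\sE|_C)=y_0+y_1+y_2=y_1y_2=\ch_\zeta(\lambda_{-1}N_C^*),
\]
and $C$ contributes the integer $\chi(\sO_C)$.

\item \emph{A point $P\in S$.}
Put $y_i=1-\zeta^{a_{P,i}}$. Since $(1-y_1)(1-y_2)(1-y_3)=1$, the contribution of $P$ is
\[
\frac{y_1+y_2+y_3}{y_1y_2y_3}=\frac1{y_1}+\frac1{y_2}+\frac1{y_3}-1.
\]
\end{itemize}
Adding these terms, we obtain \eqref{rel}.
\end{proof}

\begin{lem}\label{arith}
Suppose that $p>3$, and let $a_1,\dots,a_N\in\{1,\dots,p-1\}$. If $\sum_{i}(1-\zeta^{a_i})^{-1}$ is an integer, then $\sum_ia_i\equiv0\pmod p$.
\end{lem}

\begin{proof}
For $1\leq a\leq p-1$, the element $\varepsilon_a=1+\zeta+\dots+\zeta^{a-1}$ is a unit of $\Z[\zeta]$. By assumption, there is an integer $c$ with
\begin{equation}\label{units}
\sum_i\varepsilon_{a_i}^{-1}=c(1-\zeta).
\end{equation}
The $p$-th cyclotomic polynomial satisfies $\Phi_p(1+u)\equiv u^{p-1}\pmod p$, and $p-1\geq3$. So there is a ring homomorphism $\Z[\zeta]\to\FF_p[u]/(u^3)$ with $\zeta\mapsto1+u$. It sends $\varepsilon_a$ to $a+\binom a2u+\binom a3u^2$, and hence it sends $\varepsilon_a^{-1}$ to
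\[
\frac1a-\frac{a-1}{2a}\,u+\frac{a^2-1}{12a}\,u^2.
\]
The right-hand side of \eqref{units} is sent to $-cu$. Comparing the constant terms and the coefficients of $u^2$, we obtain
\[
\sum_i\frac1{a_i}=0,\qquad\sum_i\Bigl(a_i-\frac1{a_i}\Bigr)=0
\]
in $\FF_p$. The sum of these two equations is the assertion.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $X$ be a smooth projective globally $F$-regular threefold over a perfect field of characteristic $p>3$. Then $\mu_{\max,H}(\Omega_X^{\otimes m})<0$ for every $m\geq1$ and every ample divisor $H$. In particular, if $\sO_X(A)$ is an invertible subsheaf of $\Omega_X^{\otimes m}$ or of $\Omega_X^m$, then $A$ is not pseudo-effective and $\kappa(X,A)=-\infty$.
\end{thm}

\begin{proof}
By Remark \ref{facts} (4), we may work over an algebraically closed field. By Proposition \ref{reduction} (2), it suffices to show that $H^0(X,\Omega^2_X)=0$.

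Suppose that there is a nonzero global $2$-form. Consider the sequence consisting of $24$ copies of $1$ and of all the weights $a_{P,i}$ in Proposition \ref{relation}. By \eqref{rel}, it satisfies the assumption of Lemma \ref{arith}. Therefore
\[
0=24+\sum_{P\in S}(a_{P,1}+a_{P,2}+a_{P,3})=24
\]
in $\FF_p$. This contradicts $p>3$.
\end{proof}

In the terminology of \cite{JLR26}, Theorem \ref{main} shows that $X$ is \emph{superior}. This has the following consequences.

\begin{cor}
Let $X$ be a smooth projective globally $F$-regular threefold and suppose that $p>3$.
\begin{enumerate}
\item[\textup{(1)}] Every finite surjective purely inseparable morphism $Y\to X$ from a normal variety with $K_{Y/X}\sim0$ is an isomorphism.
\item[\textup{(2)}] There is a morphism $\gamma\colon C\to X$ from a smooth projective curve such that every nonzero quotient bundle of $\gamma^*T_X$ has slope at least $2g(C)+1$.
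\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Theorem 1.3]{JLR26}, each assertion is equivalent to the vanishing of $H^0(X,\Omega_X^{\otimes m})$ for all $m\geq1$.
\end{proof}

\begin{rem}\label{p=3}
Suppose that the conclusion of Theorem \ref{main} fails for a threefold $X$ with $p=3$. By Proposition \ref{reduction}, $X$ carries a nonzero $2$-form $\eta$. The weights at a point of $S$ are $(1,1,1)$ or $(2,2,2)$. Let $n_1$ and $n_2$ be the numbers of points of these two types. Since $(1-\zeta)^{-1}+(1-\zeta^2)^{-1}=1$ and $(1-\zeta)^{-1}\notin\Q$, the relation \eqref{rel} gives $n_2=n_1+8$. Outside $D$, the zeros of $\delta$ are those of $\eta$. Hence $\eta$ has at least eight isolated zeros. We do not know whether such a threefold exists.
\end{rem}

\section{A counterexample in characteristic two}

Differential forms on inseparable cyclic covers were introduced by Koll\'ar \cite{Kol95}, and covers branched along an anti-canonical divisor were used by Totaro \cite{Tot16}. The relevance of Koll\'ar's covers to global $F$-regularity is observed in \cite{JLR26}. Such a cover is singular over the critical points of the section which defines it. We find a toric base and an anti-canonical section with no critical point at all.

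\begin{thm}\label{example}
Suppose that $p=2$. Then there exists a smooth projective globally $F$-regular threefold $X$ such that $\Omega_X$ has a subbundle of rank two with trivial determinant. In particular, $X$ has a nowhere vanishing $2$-form and is not separably rationally connected.
\end{thm}

\begin{proof}
Let $\rho\colon Y\to(\PP^1)^3$ be the blow-up at the eight points of $\{0,\infty\}^3$, and let $E$ be the sum of the exceptional divisors. Then $Y$ is a smooth projective toric threefold, and
\[
M=\rho^*\sO(1,1,1)\otimes\sO_Y(-E)
\]
satisfies $M^2\cong\omega_Y^{-1}$. In affine coordinates $x,y,z$, consider the section
\[
f=xyz+yz(1+x^2)+zx(1+y^2)+xy(1+z^2)
\]
of $\sO(2,2,2)$. It is preserved by the group $G$ generated by the permutations of the factors and the involution $x\mapsto1/x$. It vanishes to order two at the origin, and hence at all eight points. So we may regard $f$ as a section of $M^2$. We define
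\[
\pi\colon X=\Spec_Y(\sO_Y\oplus M^{-1})\to Y
\]
to be the double cover given by $w^2=f$. Since $\pi$ is a finite homeomorphism, $X$ is projective and irreducible.

First, we show that $X$ is smooth. The transition functions of $M^2$ are squares, so $df$ is a well-defined section of $\Omega_Y\otimes M^2$. By the Jacobian criterion, it suffices to show that $df$ vanishes nowhere. The group $G$ permutes the $24$ toric affine charts of $Y$ transitively. Thus we only need to consider the chart with coordinates $x,u,v$, where $y=xu$ and $z=xv$. There $f$ is represented by
\[
g=f/x^2=u+v+uv+xuv+x^2uv(1+u+v).
\]
We have
\[
\frac{\partial g}{\partial x}=uv,\qquad
\frac{\partial g}{\partial u}\Big|_{v=0}=1,\qquad
\frac{\partial g}{\partial v}\Big|_{u=0}=1.
\]
Hence $dg$ has no zero, and $X$ is smooth.

Next, we construct the subbundle. The cokernel $Q$ of $df\colon M^{-2}\to\Omega_Y$ is locally free of rank two, and $\det Q\cong\omega_Y\otimes M^2\cong\sO_Y$. Since $d(w^2)=0$, we have locally
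\[
\Omega_X=(\pi^*\Omega_Y\oplus\sO_X\,dw)/\sO_X\,dg=\pi^*Q\oplus\sO_X\,dw.
\]
So the image of $\pi^*\Omega_Y\to\Omega_X$ is a subbundle isomorphic to $\pi^*Q$. Its determinant gives a nowhere vanishing $2$-form. By \cite[IV, Corollary 3.8]{Kol96}, $X$ is not separably rationally connected.

Finally, we show that $X$ is globally $F$-regular. Squaring defines an injective homomorphism of $\sO_Y$-algebras
\[
\pi_*\sO_X\to F_*\sO_Y,\qquad a+bw\mapsto a^2+b^2f.
\]
It corresponds to a finite surjective morphism $q\colon Y\to X$ with $\pi\circ q=F$. By Remark \ref{facts} (2) and (3), it suffices to find a $\pi_*\sO_X$-linear retraction of this homomorphism.

Twisting the Cartier operator $F_*\omega_Y\to\omega_Y$ by $M^2$ and by $M$, we obtain $\sO_Y$-linear maps
\[
T_0\colon F_*(M^2)\to\sO_Y,\qquad T_1\colon F_*\sO_Y\to M^{-1}.
\]
On the open torus, we use the standard trivialization of $M$, and we normalize the isomorphism $\omega_Y\cong M^{-2}$ so that $dx\wedge dy\wedge dz$ corresponds to $1$. Both maps then become the operator $T$ which satisfies $T(a^2h)=aT(h)$ and
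\[
T(x^iy^jz^l)=
\begin{cases}
x^{(i-1)/2}y^{(j-1)/2}z^{(l-1)/2}&\text{if $i,j,l$ are all odd},\\
0&\text{otherwise}.
\end{cases}
\]
Define
\[
\psi\colon F_*\sO_Y\to\sO_Y\oplus M^{-1}=\pi_*\sO_X,\qquad\psi(h)=(T_0(fh),T_1(h)).
\]
The required properties of $\psi$ can be checked on the torus, where $\psi(h)=T(fh)+T(h)w$. The element $w$ acts on $F_*\sO_Y$ as multiplication by $f$, and
\[
\psi(fh)=T(f^2h)+T(fh)w=fT(h)+T(fh)w=w\,\psi(h).
\]
Thus $\psi$ is $\pi_*\sO_X$-linear. The only monomial of $f$ whose exponents are all odd is $xyz$. Hence $\psi(1)=T(f)+T(1)w=1$, and $\psi$ is a retraction.
\end{proof}

\begin{rem}
\begin{enumerate}
\item For $n\geq3$, the map $\psi$ induces a retraction for $Y\times\PP^{n-3}\to X\times\PP^{n-3}$. So $X\times\PP^{n-3}$ is globally $F$-regular, and Question \ref{Q} has a negative answer in characteristic two in every dimension $n\geq3$. Dimension three is the smallest possible, because smooth projective globally $F$-regular surfaces are rational \cite[Proposition 3.5]{GLP15}.
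\item Let $X_0$ be the double cover $w^2=f$ of $(\PP^1)^3$ itself. It is a normal Gorenstein Fano threefold, and $X\to X_0$ is a resolution with $K_{X/X_0}=\pi^*E$. Hence $X_0$ is terminal and globally $F$-regular. It is a conic bundle over $\PP^1\times\PP^1$ and is not separably rationally connected. So characteristic two must be excluded from the statement on conic bundles quoted in \cite[Theorem 2.6 (1)]{Kaw21}. That paper applies the statement only for $p>3$.
\end{enumerate}
\end{rem}

\begin{thebibliography}{GLP$^+$15}

\bibitem[AB68]{AB68} M.~F. Atiyah and R.~Bott, \emph{A Lefschetz fixed point formula for elliptic complexes. II. Applications}, Ann. of Math. (2) \textbf{88} (1968), 451--491.

\bibitem[BK05]{BK05} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[Bog78]{Bog78} F.~A. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{42} (1978), 1227--1287.

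\bibitem[DI87]{DI87} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987), 247--270.

\bibitem[GLP$^+$15]{GLP15} Y.~Gongyo, Z.~Li, Z.~Patakfalvi, K.~Schwede, H.~Tanaka, and R.~Zong, \emph{On rational connectedness of globally $F$-regular threefolds}, Adv. Math. \textbf{280} (2015), 47--78.

\bibitem[Gra15]{Gra15} P.~Graf, \emph{Bogomolov-Sommese vanishing on log canonical pairs}, J. Reine Angew. Math. \textbf{702} (2015), 109--142.

\bibitem[Jia26]{Jia26} X.~Jiang, \emph{Boundedness and Kawamata-Viehweg vanishing for threefolds of Fano type in large characteristics}, arXiv:2611.32354.

\bibitem[JLR26]{JLR26} E.~Jovinelly, B.~Lehmann, and E.~Riedl, \emph{Globally $F$-regular varieties are rationally chain connected}, arXiv:2611.25068.

\bibitem[Jos07]{Jos07} K.~Joshi, \emph{Exotic torsion, Frobenius splitting and the slope spectral sequence}, Canad. Math. Bull. \textbf{50} (2007), 567--578; arXiv:math/0110069.

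\bibitem[Kaw21]{Kaw21} T.~Kawakami, \emph{Bogomolov-Sommese type vanishing for globally $F$-regular threefolds}, Math. Z. \textbf{299} (2021), 1821--1835; arXiv:1911.08240.

\bibitem[Kaw26]{Kaw26} T.~Kawakami, \emph{Differential forms on $F$-singularities}, arXiv:2612.29849.

\bibitem[Kle05]{Kle05} S.~L. Kleiman, \emph{The Picard scheme}, in: Fundamental algebraic geometry, Math. Surveys Monogr. 123, Amer. Math. Soc., 2005, 235--321.

\bibitem[Kol95]{Kol95} J.~Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. \textbf{8} (1995), 241--249.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3) 32, Springer, 1996.

\bibitem[Kos70]{Kos70} C.~Kosniowski, \emph{Applications of the holomorphic Lefschetz formula}, Bull. London Math. Soc. \textbf{2} (1970), 43--48.

\bibitem[KV23]{KV23} J.~Krah and C.~Vial, \emph{On proper splinters in positive characteristic}, arXiv:2309.02511.

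\bibitem[Lan04]{Lan04} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. (2) \textbf{159} (2004), 251--276.

\bibitem[Mat18]{Mat18} Y.~Matsumoto, \emph{$\mu_p$- and $\alpha_p$-actions on K3 surfaces in characteristic $p$}, arXiv:1812.03466.

\bibitem[RR84]{RR84} S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag}, Tohoku Math. J. (2) \textbf{36} (1984), 269--291.

\bibitem[Smi00]{Smi00} K.~E. Smith, \emph{Globally $F$-regular varieties: applications to vanishing theorems for quotients of Fano varieties}, Michigan Math. J. \textbf{48} (2000), 553--572.

\bibitem[SS10]{SS10} K.~Schwede and K.~E. Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010), 863--894.

\bibitem[Tho92]{Tho92} R.~W. Thomason, \emph{Une formule de Lefschetz en $K$-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. \textbf{68} (1992), 447--462.

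\bibitem[Tot16]{Tot16} B.~Totaro, \emph{Hypersurfaces that are not stably rational}, J. Amer. Math. Soc. \textbf{29} (2016), 883--891.

\bibitem[Wah83]{Wah83} J.~M. Wahl, \emph{A cohomological characterization of $\PP^n$}, Invent. Math. \textbf{72} (1983), 315--322.

\end{thebibliography}

\end{document}
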